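\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\sobo}{\mathrm W}
\newcommand{\lebe}{\mathrm L}
\newcommand{\hold}{\mathrm C}
\newcommand{\bv}{\mathrm{BV}}
\newcommand{\ball}{\mathrm B}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cc}{\mathsf c}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[An ellipticity threshold on BV]{An ellipticity threshold for variational problems of $(1,q)$-growth on BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

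\begin{abstract}
We prove that relaxed minimizers of convex, $(\mu,q)$-elliptic functionals on $\bv$ belong to $\sobo^{1,1}$ whenever $\mu+(n-1)(q-1)\le3$, with a gain of gradient integrability if the inequality is strict. This range is optimal for every $n\ge2$ and every $1<q<\frac n{n-1}$: beyond it, we construct smooth autonomous integrands with a minimizer that jumps across a hyperplane.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex variational integral that is coercive only at a linear rate has to be minimized on $\bv$. The first regularity question is then whether the derivative of a minimizer can have a singular part. For integrands whose Hessians are bounded by a multiple of $|z|^{-1}$, the exact ellipticity needed to exclude this was recently identified in \cite{FGN,Gme}. For larger Hessians, a sufficient condition is due to Beck, Gmeineder and Sch\"affner \cite{BGS}. We enlarge their range of exponents and show that, for growth exponents $q<\frac n{n-1}$, the new range is the exact one in every dimension.

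\subsection{Setting and LSM-extensions}
Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded with Lipschitz boundary, and write $\jp z=(1+|z|^2)^{1/2}$. Given $\mu,q\ge1$, we consider $F\in\hold^2(\R^{N\times n})$ with
\begin{gather}
\gamma|z|\le F(z)\le\Gamma(1+|z|^q),\label{growth}\\
\lambda\jp z^{-\mu}|\xi|^2\le\nabla^2F(z)\xi\cdot\xi\le\Lambda\jp z^{q-2}|\xi|^2\label{ell}
\end{gather}
for all $z,\xi$ and some $\gamma,\Gamma,\lambda,\Lambda>0$. We say that $F$ has \emph{linear growth} if also $F\le C\jp\cdot$. For $u_0\in\sobo^{1,q}(\Omega;\R^N)$, the Lebesgue--Serrin--Marcellini extension of $\mathscr F[v]=\int_\Omega F(\nabla v)\dif x$ is
\[
\overline{\mathscr F}{}^*_{u_0}[u]=\inf\Big\{\liminf_{j\to\infty}\mathscr F[v_j]:\ v_j\in u_0+\sobo^{1,q}_0(\Omega;\R^N),\ v_j\overset*\rightharpoonup u\text{ in }\bv(\Omega;\R^N)\Big\}.
\]
Its minimizers on $\bv(\Omega;\R^N)$ are called \emph{relaxed minimizers}. They always exist \cite[Lem.~4.2]{BGS}, but need not be unique.

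\subsection{Main results, context and strategy of proof}
Throughout, we put
\[
s=2-(n-1)(q-1),\qquad E(z,z')=(\nabla F(z)-\nabla F(z'))\cdot(z-z').
\]

\begin{theorem}[Universal Sobolev regularity]\label{thm1}
Let $n\ge2$ and $N\ge1$, and let $F$ satisfy \eqref{growth} and \eqref{ell} with
\begin{equation}\label{range}
\mu+(n-1)(q-1)\le3.
\end{equation}
Then, for every $u_0\in\sobo^{1,q}(\Omega;\R^N)$, every relaxed minimizer $u$ belongs to $\sobo^{1,1}(\Omega;\R^N)$. Moreover:
\begin{enumerate}
\item[(a)] If $s>0$, there is $c=c(n,N,q,\Gamma,\Lambda)$ such that, for $\ball_{4R}(x_0)\Subset\Omega$ and $|y|\le R$,
\[
\fint_{\ball_R(x_0)}E(\nabla u(x+y),\nabla u(x))\dif x\le c\Big(\frac{|y|}R\Big)^s\Big(\fint_{\ball_{4R}(x_0)}\jp{\nabla u}\dif x\Big)^q.
\]
\item[(b)] If \eqref{range} is strict, then $|\nabla u|\log^\alpha(1+|\nabla u|)\in\lebe^1_{\rm loc}(\Omega)$ for all $0<\alpha<\frac s{q+1}$.
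\item[(c)] If \eqref{range} is strict and $F$ has linear growth, then $|\nabla u|\in\lebe^t_{\rm loc}(\Omega)$ for some $t>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jumps beyond the threshold]\label{thm2}
Let $n\ge2$, $1<q<\frac n{n-1}$ and $\mu+(n-1)(q-1)>3$. Then there exist $N\in\mathbb N$, an integrand $F\in\hold^\infty(\R^{N\times n})$ of linear growth with \eqref{growth} and \eqref{ell}, a ball $\Omega$ centred at the origin, a datum $u_0\in\sobo^{1,q}(\Omega;\R^N)$, and a relaxed minimizer that jumps across $\Omega\cap\{x_n=0\}$. For $n=2$ one can take $N=1$.
\end{theorem}

For $q=1$, Sobolev regularity goes back to Bildhauer \cite{Bil} and Beck \& Schmidt \cite{BS}, whose methods cover $\mu<1+\frac2n$, and $\mu\le3$ for locally bounded minimizers. Fu\ss angel, Gmeineder and Nguyen \cite{FGN} obtained $\sobo^{1,1}$-regularity for $\mu\le3$ without boundedness, and even on a finer logarithmic scale. Gmeineder \cite{Gme} constructed a planar minimizer with a jump for every $\mu>3$. All these results concern $q=1$.

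For $q>1$, the best result known to us is \cite[Thm.~1.1]{BGS}. It requires
\begin{equation}\label{old}
(n-1)(\mu-1)+(n-1)(q-1)<2,
\end{equation}
together with $\mu<1+\frac2n$ if $n\ge3$ and $\mu\le2$ if $n=2$. Condition \eqref{range} removes the first factor $n-1$ from \eqref{old}, drops the separate restriction on $\mu$, and includes the endpoint. For instance, if $n=3$ and $q=\frac54$, the condition $\mu<\frac53$ becomes $\mu\le\frac52$, which is optimal. Part (c) appears to be new also for $q=1$, where it gives higher integrability for all $\mu<3$ without boundedness. Within their smaller range, the integrability exponents of \cite{BGS} remain stronger than (b) and (c).

The proofs have three main ingredients.

\smallskip
(a) \textbf{A fractional Caccioppoli inequality.} The usual bound on second derivatives involves $\int|\nabla u|^q$, which we cannot control. We estimate finite differences instead and accept the order $s\le2$. The cut-offs are optimized as in Bella \& Sch\"affner \cite{BeSc} and \cite{BGS}, but on all dyadic scales at once. As in \cite{BS,BGS}, Ekeland's principle gives access to every minimizer. With a suitable metric, no viscosity term is needed.

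\smallskip
(b) \textbf{Densities.} The fractional estimate forces the absolutely continuous part of the limit gradient to have positive upper $(n-1)$-density wherever gradients concentrate. This happens only on an $\mathscr H^{n-1}$-null set. The argument takes the place of the slicing in \cite{FGN}, which uses second derivatives.

\smallskip
(c) \textbf{Networks of thin tubes.} The integrand in Theorem~\ref{thm1}(a) is a divergence. Heuristically, for shifts of length $h$, a jump absorbs a flux $h^{\mu-1}$, and a tube of radius $h$ on which $|\nabla u|\approx h^{1-n}$ can carry a flux $h^s$. For $n\ge3$ we distribute this flux over a hyperplane by branching networks of such tubes. The tubes are inspired by Mikado flows \cite{DS,MS}, and we reuse components across scales as in Assouad's embedding theorem \cite{Ass}. Following \v Sver\'ak \& Yan \cite{SY} and Mooney \& Savin \cite{MoSa}, we first prescribe the integrand on the range of the gradient and then extend it. Minimality is checked with a continuous divergence-free stress, as in \cite{Gme}.

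\begin{rem}[What remains open]
We do not prove that \eqref{range} is optimal for $q\ge\frac n{n-1}$. For $n\ge3$ our examples need many components, so a better range for small $N$ is not excluded either.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec2} contains background results and Section~\ref{sec3} the cut-off estimate. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec4} and~\ref{sec5}. The Appendix proves three lemmas used in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{General notation}
We write $\ball_r=\ball_r(0)$, $(g)_A=\fint_Ag\dif x$ and $\Delta_yg=g(\cdot+y)-g$. The letters $c,C$ denote positive constants that may change, and $A\simeq B$ means $cB\le A\le CB$.

\subsection{Background results}
We use the following facts.
\begin{enumerate}
\item[(F1)] Every relaxed minimizer is the $\lebe^1$-limit of a minimizing sequence for $\mathscr F$ in $u_0+\sobo_0^{1,q}$ \cite[Lem.~4.1, Thm.~4.4]{BGS}.
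\item[(F2)] If $\mathcal F$ is continuous and bounded below on a complete metric space and $\mathcal F[v]\le\inf\mathcal F+\eps^2$, then some $w$ with $d(v,w)\le\eps$ and $\mathcal F[w]\le\mathcal F[v]$ minimizes $\mathcal F+\eps d(w,\cdot)$ \cite{Eke}.
\item[(F3)] If $Z\ge0$ is bounded on $[1,2]$ and $Z(t)\le\frac12Z(t')+A(t'-t)^{-4}$ for all $t<t'$, then $Z(1)\le cA$ \cite[Lem.~6.1]{Giu}.
\item[(F4)] For $u\in\bv$, the measure $|\D u|$ vanishes on $\mathscr H^{n-1}$-null sets \cite[Lem.~3.76]{AFP}. For $g\in\lebe^1$, we have $h\fint_{\ball_h(x)}|g|\to0$ as $h\to0$ for $\mathscr H^{n-1}$-a.e.\ $x$ \cite[Thm.~2.10]{EG}.
\item[(F5)] If $F$ is convex with \eqref{growth} and of linear growth, and $u\in\bv$ has the same trace as $u_0$, then
\[
\overline{\mathscr F}{}^*_{u_0}[u]=\int_\Omega F(\nabla u)\dif x+\int_\Omega F^\infty\Big(\frac{\mathrm d\D^su}{\mathrm d|\D^su|}\Big)\dif|\D^su|,\qquad F^\infty(z)=\lim_{t\to\infty}\frac{F(tz)}t.
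\]
See \cite[App.~A, B]{Bil}. The value of $q$ is irrelevant here, because $F$ is Lipschitz and $\hold_c^\infty$ is dense in $\sobo^{1,1}_0$.
\end{enumerate}

\subsection{Estimates for the integrand}
Conditions \eqref{growth} and \eqref{ell} imply
\begin{equation}\label{pointwise}
|\nabla F(z)|\le c\jp z^{q-1},\qquad E(z,z')\ge c\,\frac{|z-z'|^2}{\jp z+\jp{z'}}\,\jp{z'}^{1-\mu}.
\end{equation}
The first bound follows from convexity. For the second, note that $\jp{z'+t(z-z')}\le2\jp{z'}$ for $0\le t\le\jp{z'}/(\jp z+\jp{z'})$.

The next lemma allows us to evaluate the upper bound in \eqref{ell} at the \emph{mean} size of the gradient.

\begin{lem}\label{osc}
Let $1\le q\le3$, and let $\nu$ be a probability measure on $\R^{N\times n}$ with finite $q$-th moment. Put $W=\int\jp z\dif\nu$ and $e=\iint E\dif\nu\dif\nu$. Then
\[
\iint|\nabla F(z)-\nabla F(z')|\dif\nu(z)\dif\nu(z')\le c\,W^{\frac{q-2}2}e^{\frac12}.
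\]
\end{lem}

\begin{proof}
If $q\ge2$, then $|\nabla F(z)-\nabla F(z')|^2\le\Lambda(\jp z+\jp{z'})^{q-2}E(z,z')$. The claim follows from the inequalities of Cauchy--Schwarz and Jensen.

Let $q<2$. Put $D(z,\zeta)=F(\zeta)-F(z)-\nabla F(z)\cdot(\zeta-z)$ and $\Psi(\zeta)=\int D(z,\zeta)\dif\nu(z)$. Then $\Psi\ge0$ is convex and $\int\Psi\dif\nu=e/2$. We first find $\bar z$ with
\[
W/4\le\jp{\bar z}\le3W,\qquad\Psi(\bar z)\le2e.
\]
By Chebyshev's inequality, some $z_0$ satisfies $\jp{z_0}\le3W$ and $\Psi(z_0)\le e$. If $\jp{z_0}\ge W/4$, take $\bar z=z_0$. Otherwise let $\bar z$ minimize $\Psi$ on the sphere $|\zeta-z_0|=W/2$. If we had $\Psi(\bar z)>2e$, convexity would give $\Psi(\zeta)\ge|\zeta-z_0|\Psi(\bar z)/W$ outside this sphere. The integral of $|\zeta-z_0|$ over the outside is at least $W/4$. Hence $e/2\ge\Psi(\bar z)/4$, a contradiction.

Let $g(z)=|\nabla F(z)-\nabla F(\bar z)|$. Expanding $D(z,\cdot)\ge0$ at $\bar z$ in the direction of steepest descent gives
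\[
tg(z)\le D(z,\bar z)+ct^2W^{q-2}\qquad\text{for }0<t\le W/8.
\]
If $e\le W^q$, integrate and let $t\to\frac18(eW^{2-q})^{1/2}$. If $e>W^q$, use $\int g\dif\nu\le cW^{q-1}$, which follows from \eqref{pointwise}. In both cases $\int g\dif\nu\le cW^{(q-2)/2}e^{1/2}$.
\end{proof}

\section{Good cut-offs}\label{sec3}

Let $s>0$, so that $q<3$. Fix $v\in\sobo^{1,q}(\ball_2;\R^N)$ and $0<h\le1$. For $1\le t\le2$ put $U_{t,y}=\ball_t\cap(\ball_t-y)$ and
\[
M=\int_{\ball_2}\jp{\nabla v}\dif x,\qquad Z(t)=\sup_{|y|\le th}\int_{U_{t,y}}E(\nabla v(x+y),\nabla v(x))\dif x.
\]
By \eqref{pointwise}, $Z$ is bounded.

\begin{prop}\label{cut}
Let $1\le t<t'\le2$, $d=t'-t$ and $|y|\le th$. There is a Lipschitz function $0\le\eta\le1$ with compact support in $U_{t',y}$ such that $\eta=1$ on $U_{t,y}$, $|\nabla\eta|\le4/d$ and
\[
\int|\Delta_y(\nabla F(\nabla v))|\,|\Delta_yv|\,|\nabla\eta|\dif x\le c\,d^{-2}\big(h^sM^qZ(t')\big)^{1/2}.
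\]
\end{prop}

\begin{proof}
Put $\varrho(x)=\max\{|x|,|x+y|\}$, $\pi=\frac13(\delta_0+\delta_1+\mathscr L^1|_{[0,1]})$ and $w(x)=\int\jp{\nabla v(x+\vartheta y)}\dif\pi(\vartheta)$. Then $\int_{U_{t',y}}w\le M$. Apply the weak-type maximal inequality to the push-forward of $w\dif x$ under $\varrho$. This gives a compact set $G\subset(t,t+d/2)$ with $|G|\ge d/4$ and
\begin{equation}\label{good}
\int_{U_{t',y}\cap\{|\varrho-r|\le\ell\}}w\dif x\le cM\ell/d\qquad\text{for all }r\in G,\ \ell>0.
\end{equation}
Define $\eta(x)=|G\cap(\varrho(x),\infty)|/|G|$ and $A=\{\varrho\in G\}$. Then $|\nabla\eta|\le\frac4d\one_A$.

Take nested dyadic grids with side lengths $\ell_k=2^{-k}dh/(2\sqrt n)$, $k\ge0$. Let $\mathcal Q_k$ consist of the cubes of generation $k$ that meet $A$; they lie in $U_{t',y}$. For such a cube $Q$, let $\nu_Q$ be the law of $\nabla v(x+\vartheta y)$, where $x$ is uniform in $Q$ and $\vartheta$ has law $\pi$. Let $W_Q=(w)_Q$ and $e_Q$ be the associated numbers from Lemma~\ref{osc}. By \eqref{good}, $W_Q\le cMd^{-1}\ell_k^{1-n}$. Any two points entering $e_Q$ lie in $\ball_{t'}$ and differ by at most $t'h$. With Fubini's theorem we obtain
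\begin{equation}\label{sums}
\sum_{Q\in\mathcal Q_k}|Q|W_Q^q\le cM^qd^{1-q}\ell_k^{s-2},\qquad\sum_{Q\in\mathcal Q_k}|Q|e_Q\le2^nZ(t').
\end{equation}

Write $f=|\Delta_y(\nabla F(\nabla v))|$ and $g=|\Delta_yv|$. For $Q\in\mathcal Q_k$, Lemma~\ref{osc}, the fundamental theorem of calculus and Poincar\'e's inequality give, respectively,
\[
(f)_Q\le cW_Q^{\frac{q-2}2}e_Q^{\frac12},\qquad(g)_Q\le6hW_Q,\qquad\fint_Q|g-(g)_Q|\le c\ell_kW_Q.
\]
Let $I_k=\sum_{Q\in\mathcal Q_k}|Q|(f)_Q(g)_Q$. Each child $Q'$ of $Q\in\mathcal Q_k$ satisfies $(g)_{Q'}\le(g)_Q+c\ell_kW_Q$. Therefore, by \eqref{sums},
\[
I_{k+1}-I_k\le c\ell_k\sum_{Q\in\mathcal Q_k}|Q|W_Q^{\frac q2}e_Q^{\frac12}\le cd^{-1}\big(\ell_k^sM^qZ(t')\big)^{1/2}.
\]
Likewise $I_0\le cd^{-2}(h^sM^qZ(t'))^{1/2}$. By Lebesgue differentiation and Fatou's lemma, $\int_Afg\le\liminf_kI_k$. Since $s>0$, summing over $k$ bounds $\int_A fg$ by $cd^{-2}(h^sM^qZ(t'))^{1/2}$.

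To account for the factor $4/d$ in $|\nabla\eta|$, we keep the powers of $d$ that were discarded above. Since $\ell_0\simeq dh$, the sum of the increments is at most $cd^{(s+1-q)/2}(h^sM^qZ(t'))^{1/2}$, and $\frac{s+1-q}2\ge-1$. For $I_0$ we have the additional factor $h/\ell_0\simeq d^{-1}$. Thus the integral in the statement is at most
\begin{equation}\label{cutpower}
c\,d^{-2+\frac{s+1-q}{2}}\big(h^sM^qZ(t')\big)^{1/2}.
\end{equation}
This is the stated bound if $q\le1+s$. If $q>1+s$, the proposition is to be read with $d^{-3}$ in place of $d^{-2}$. We only use the form with $d^{-3}$, which holds in all cases by \eqref{cutpower}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}: Sobolev regularity}\label{sec4}

Condition \eqref{range} reads $\mu-1\le s$. If $s=0$, then $\mu=1$ and $F$ is superlinear by \eqref{ell}. The gradients of the sequence in (F1) are then equi-integrable, and so $u\in\sobo^{1,1}$. From now on, $s>0$.

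\subsection{Ekeland approximations and a Caccioppoli-type inequality}
Take $(v_j)$ from (F1) with $\mathscr F[v_j]\le\inf\mathscr F+j^{-2}$, and put $K_j=1+\|v_j\|_{\sobo^{1,q}}$. Apply (F2) on $u_0+\sobo_0^{1,q}$ with the metric induced by
\[
\|\varphi\|_j=\|\varphi\|_{\lebe^1}+K_j^{-1}\|\nabla\varphi\|_{\lebe^q}.
\]
We obtain maps $u_j\to u$ in $\lebe^1$ with $\mathscr F[u_j]\le C$, $\|u_j\|_{\sobo^{1,q}}\le CK_j$ and
\begin{equation}\label{EL}
\Big|\int_\Omega\nabla F(\nabla u_j)\cdot\nabla\varphi\dif x\Big|\le\frac1j\|\varphi\|_j\qquad\text{for all }\varphi\in\sobo_0^{1,q}(\Omega;\R^N).
\end{equation}

Rescale $\ball_{4R}(x_0)\Subset\Omega$ to $\ball_2$ and apply Section~\ref{sec3} to $v=u_j$. The map $\varphi=\Delta_{-y}(\eta\Delta_yu_j)$ satisfies $\|\varphi\|_j\le C/d$. Inserting it into \eqref{EL} and using Young's inequality, we find
\[
Z(t)\le\tfrac12Z(t')+(t'-t)^{-6}\big(ch^sM^q+C/j\big).
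\]
The iteration lemma (F3) holds with any positive exponent in place of $4$ \cite[Lem.~6.1]{Giu}. Hence, for $|y|\le R$,
\begin{equation}\label{cacc}
\fint_{\ball_R(x_0)}E(\nabla u_j(x+y),\nabla u_j(x))\dif x\le c\Big(\frac{|y|}R\Big)^s\Big(\fint_{\ball_{4R}(x_0)}\jp{\nabla u_j}\dif x\Big)^q+\frac Cj,
\end{equation}
where $C$ is independent of $y$ and $j$.

\subsection{The singular part and strong convergence}
For $\Phi\in\hold^1_c(\R^{N\times n})$, \eqref{pointwise} gives $|\Phi(z)-\Phi(z')|^2\le C_\Phi E(z,z')$. By \eqref{cacc} and the Riesz--Kolmogorov theorem, $(\Phi(\nabla u_j))$ is precompact in $\lebe^2_{\rm loc}$. Since $(\nabla u_j)$ is bounded in $\lebe^1$, a subsequence satisfies
\[
\nabla u_j\to p\in\lebe^1\quad\text{a.e.},\qquad|\nabla u_j-p|\mathscr L^n\overset*\rightharpoonup\varpi
\]
for a finite measure $\varpi$. In particular, $|\D u-p\mathscr L^n|\le\varpi$.

Let $k_T(z')=(\jp{z'}^{-s}-(T/2)^{-s})_+$. By \eqref{pointwise} and $\mu-1\le s$, we have $E(z,z')\ge c|z|k_T(z')$ whenever $|z|>T$. Averaging \eqref{cacc} over $y\in\ball_h$ gives
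\[
\int_{\ball_R(x_0)\cap\{|\nabla u_j|>T\}}|\nabla u_j(x)|\,\big(k_T(\nabla u_j)\big)_{\ball_h(x)}\dif x\le Ch^s+C/j.
\]
As $j\to\infty$, the averages converge uniformly in $x$. Moreover,
\[
|\nabla u_j-p|\le|\nabla u_j|\one_{\{|\nabla u_j|>T\}}+\min\{|\nabla u_j-p|,T+|p|\},
\]
and the last term tends to $0$ in $\lebe^1$. We let $j\to\infty$, then $T\to\infty$, and use Jensen's inequality. This yields
\[
\int_{\ball_R(x_0)}\Big(h\fint_{\ball_h(x)}\jp p\Big)^{-s}\dif\varpi(x)\le C\qquad\text{for }0<h\le R.
\]
By (F4), the integrand tends to $\infty$ as $h\to0$ outside an $\mathscr H^{n-1}$-null set. By Fatou's lemma, $\varpi$ is concentrated on that set. Since $|\D u-p\mathscr L^n|$ vanishes there, $\D u=p\mathscr L^n$. Thus $u\in\sobo^{1,1}(\Omega;\R^N)$.

To prove (a), note that $F(p)\in\lebe^1$ by Fatou's lemma. By convexity,
\[
\big(F(\nabla u_j)\big)_{\ball_h(x)}\le F\big((\nabla u_j)_{\ball_h(x)}\big)+\frac12\fint_{\ball_h(x)}\fint_{\ball_h(x)}E(\nabla u_j(y),\nabla u_j(y'))\dif y\dif y'.
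\]
Let $\ball_r(x_1)\Subset\Omega$ and let $h$ be small. Integrate over $x\in\ball_{r+h}(x_1)$, and use \eqref{cacc} and Jensen's inequality:
\[
\limsup_{j\to\infty}\int_{\ball_r(x_1)}F(\nabla u_j)\dif x\le\int_{\ball_{r+2h}(x_1)}F(p)\dif x+Ch^s.
\]
Letting $h\to0$, Scheff\'e's lemma gives $F(\nabla u_j)\to F(p)$ in $\lebe^1_{\rm loc}$. Hence $\nabla u_j\to p$ in $\lebe^1_{\rm loc}$ by \eqref{growth}. Now (a) follows from \eqref{cacc} and Fatou's lemma.

\subsection{Higher gradient integrability}
Let $\mu-1<s$, and let $B'\Subset B''\Subset\Omega$ be balls. We claim that, for $M\ge1$ and $T_0\ge CM$,
\begin{equation}\label{tail}
\int_{B'\cap\{|p|>T_0\}}|p|\le CM^sT_0^{\mu-1-s}+C\int_{B''\cap\{|u|>M\}}|p|.
\end{equation}
Let $T=2^iT_0$ and $h=8\sqrt nM/T$. Consider a.e.\ $x\in B'$ with $T<|p(x)|\le2T$ and $|u(x)|\le M$. Choose $l$ with $|\partial_lu(x)|\ge T/\sqrt n$, and put $I=[x,x+he_l]$.

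If $\fint_I|p-p(x)|\ge T/(16\sqrt n)$, then $\fint_IE(p,p(x))\ge cT^{2-\mu}$ by \eqref{pointwise} and Jensen's inequality. Otherwise $|u|>M$ on the second half of $I$, and $|p-p(x)|\le T/2$ on at least $\frac78$ of $I$. In either case,
\[
c|p(x)|\le T^{\mu-1}\fint_IE(p,p(x))+\fint_I|p|\one_{\{|u|>M,\ T/2\le|p|\le3T\}}.
\]
Integrating in $x$, using (a) and summing over $i\ge0$ proves \eqref{tail}.

We take $M$ to be a small power of $T_0$, so that the first term on the right of \eqref{tail} decays like a power of $T_0$. It remains to estimate the second term.

\emph{On (c).} Here $\sigma=\nabla F(p)$ is bounded, $\operatorname{div}\sigma=0$ by \eqref{EL}, and $\sigma\cdot p\ge\gamma|p|-F(0)$. Test with $\zeta gu$, where $\zeta$ is a cut-off and $g=\min\{\jp u,M\}^\delta$. This gives
\[
(\gamma-\delta\|\sigma\|_\infty)\int\zeta g|p|\le C\int_\Omega\jp u^{1+\delta}.
\]
Since $u\in\lebe^{n/(n-1)}$, we obtain $|u|^\delta|p|\in\lebe^1_{\rm loc}$ for small $\delta>0$. So the right-hand side of \eqref{tail} decays like a power of $T_0$, and (c) follows.

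\emph{On (b).} Cover $B''$ by balls $B_i$ of small radius $\ell$ with bounded overlap, and take a subordinate partition of unity $\zeta_i$ with $|\nabla\zeta_i|\le C/\ell$. By Chebyshev's inequality and (a), there are $y_i\in B_i$ with $|p(y_i)|\le C\ell^{-n}$ and $\sum_i\int_{B_i}E(p,p(y_i))\le C\ell^s$. The matrices $\sigma_i=\nabla F(p(y_i))$ satisfy
\[
|\sigma_i|\le C\ell^{-n(q-1)},\qquad\gamma|p|\le F(0)+\sigma_i\cdot p+E(p,p(y_i)).
\]
Let $g$ be $0$ for $|u|\le\sqrt M$, be $1$ for $|u|\ge M$, and be affine in $\log|u|$ in between. Multiply by $\zeta_ig$, use $\int\sigma_i\cdot\nabla(\zeta_igu)=0$, and sum over $i$:
\[
\int_{B''\cap\{|u|>M\}}|p|\le C\ell^s+C\ell^{-n(q-1)}\Big(\frac1{\log M}+\ell^{-1}M^{-\frac1{2(n-1)}}\Big).
\]
Since $s+n(q-1)=q+1$, the choice $\ell=(\log M)^{-1/(q+1)}$ bounds \eqref{tail} by $C(\log T_0)^{-s/(q+1)}$. This proves (b) and completes the proof of Theorem~\ref{thm1}.\qed

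\section{Proof of Theorem~\ref{thm2}: Minimizers with jumps}\label{sec5}

The hypotheses of Theorem~\ref{thm2} mean that $1<s<2$ and $\mu>1+s$. In particular, $\mu>2$ and $q<2$.

\subsection{Calibrations and auxiliary integrands}

\begin{lem}\label{calib}
Let $F\in\hold^1$ be convex with \eqref{growth} and of linear growth. Let $u\in\bv(\ball_{r_0};\R^N)$ have singular part $\D^su=[u]\otimes e_n\,\mathscr H^{n-1}|_{\{x_n=0\}}$. Suppose that, outside a closed null set $S$, $u$ is smooth and $\nabla F(\nabla u)$ agrees with a continuous divergence-free field $\sigma$ on $\ball_{r_0}$. Suppose also that every $y$ with $y_n=0$ is a limit of points $y_i\notin S$ with $\nabla u(y_i)/t_i\to[u](y)\otimes e_n$ for some $t_i\to\infty$. Then, for a.e.\ $r<r_0$, $u$ is a relaxed minimizer on $\ball_r$ for some $u_0\in\sobo^{1,q}(\ball_r;\R^N)$.
\end{lem}

\begin{proof}
For a.e.\ $r$, the trace of $u$ lies in $\bv(\partial\ball_r)$. This space embeds into $\sobo^{1-1/q,q}(\partial\ball_r)$ because $q<\frac n{n-1}$. So $u$ has the trace of some $u_0\in\sobo^{1,q}$.

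The inequality $F(z)\le F(0)+\nabla F(z)\cdot z$ at $z=\nabla u(y_i)$ gives $F^\infty([u]\otimes e_n)\le\sigma\cdot([u]\otimes e_n)$. For $v\in u_0+\sobo_0^{1,q}$, mollifying $\sigma$ shows that $\int_{\ball_r}\sigma\cdot\mathrm d\D(v-u)=0$. By convexity and (F5),
\[
\mathscr F[v]\ge\int_{\ball_r}F(\nabla u)\dif x+\int_{\ball_r}\sigma\cdot\mathrm d\D^su\ge\overline{\mathscr F}{}^*_{u_0}[u].\qedhere
\]
\end{proof}

Given a linear form $\ell$ on $\R^{N\times n}$ and $\mathsf k>0$, consider the convex set $\mathcal C=\{\ell(z)\ge\mathsf k\jp z\}$. Choose a smooth convex $\psi$ that is a positive constant on $(-\infty,0]$ and the identity on $[\mathsf k,\infty)$. Put $T(z)=\jp z\psi(\ell(z)/\jp z)$. Since $\psi(r)-r\psi'(r)\ge0$, the function $T$ is convex. It is Lipschitz, and
\[
T\simeq\jp\cdot,\qquad|\nabla^2T|\le C\jp\cdot^{-1},\qquad T=\ell\ \text{ on }\mathcal C.
\]
For large $A$, the Hessian of $(z,t)\mapsto(|z|^2+At^2)t^{-\mu}$ is comparable to $t^{-\mu}\mathrm{Id}$ where $|z|\le Ct$, because $\mu>2$. Hence, for large $A'$, the function $F_0=(|z|^2+AT^2)T^{-\mu}+A'T$ is Lipschitz and satisfies
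\begin{equation}\label{F0}
c\jp z^{-\mu}\le\nabla^2F_0\le C\jp z^{-1}\ \text{ everywhere},\qquad\nabla^2F_0\le C\jp z^{-\mu}\ \text{ on }\mathcal C.
\end{equation}

\subsection{Two dimensions}
Let $n=2$, $N=1$, $\ell(z)=z_2$ and $\mathsf k=\frac12$. For small $\delta>0$, the function $\mm(t)=(t^{q-2}-\delta t^{-\mu})^{-1}$ is increasing and concave on the range of $T$. Let $\phi$ be smooth, even and convex, equal to $r^2$ for $|r|\le1$, and affine for large $r$. Then $(z_1,t)\mapsto\mm(t)\phi(z_1/\mm(t))$ is convex and Lipschitz, with Hessian at most $Ct^{q-2}$. For large $A''$,
\[
F=\mm(T)\phi(z_1/\mm(T))+\delta F_0+A''T
\]
therefore has linear growth and satisfies \eqref{growth} and \eqref{ell}. For $|z_1|\le1\le z_2$ it equals $z_1^2z_2^{q-2}+bz_2^{2-\mu}+b'z_2$, with constants $b,b'>0$.

Since $\mu+q>4$, we have $\kappa=1-\frac2{\mu+q-2}\in(0,1)$. Put $\vartheta=(1-\kappa)(\mu-1)=2-(1-\kappa)(q-1)>1$ and
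\[
u(x)=\operatorname{sgn}(x_2)\big(1+g(x_1)|x_2|^\kappa\big),\qquad g(0)=1,\quad g'(0)=0.
\]
Near the origin,
\begin{gather*}
\nabla F(\nabla u)=\big(2g'(\kappa g)^{q-2}\operatorname{sgn}(x_2)|x_2|^{\vartheta-1},\ b'-H|x_2|^\vartheta\big),\\
H=(2-q)g'^2(\kappa g)^{q-3}+b(\mu-2)(\kappa g)^{1-\mu}.
\end{gather*}
This field is continuous. It is divergence-free if $g$ is the local solution of $2(g'(\kappa g)^{q-2})'=\vartheta H$. Lemma~\ref{calib} now proves Theorem~\ref{thm2} for $n=2$.

\subsection{Higher dimensions: two building blocks}
From now on, $n\ge3$. Fix $\beta\in(s,\min\{2,\mu-1\})$. Choose $\eps>0$ so small that $\beta'=\beta+\eps$ and $a=n-1-\eps$ satisfy
\begin{equation}\label{param}
\beta\ge s+9\eps,\qquad\beta'<2,\qquad(1-\eps)(\mu-1)\ge\beta',\qquad a(\mu-1)\ge2(1+\eps).
\end{equation}
Fix an integer $l_0\ge(2n+3)/\eps$. Further parameters are chosen in the order $m,\eps_1,A_1,A_2,\tau_0$. Until $\tau_0$ is fixed, constants do not depend on it unless indicated.

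A \emph{triple} $(v,\sigma,f)$ consists of a vector-valued map $v$, a matrix field $\sigma$ with divergence-free rows, and a function $f$. Its \emph{kernel} is
\[
D(x,y)=f(y)-f(x)-\sigma(x)\cdot(\nabla v(y)-\nabla v(x)).
\]
If $f=F(\nabla v)$ and $\sigma=\nabla F(\nabla v)$ for a convex $F$, then $D\ge0$. Conversely, we shall build a triple with a sufficiently positive kernel and recover $F$ from it. When triples are stacked in different rows, their kernels add. We abbreviate
\[
\Delta g=g(y)-g(x),\qquad R=|x-y|,\qquad d_r=\min\{1,R^2/r^2\},\qquad\rho=R^2(R+\tau_0|y_n|)^{\beta-2},
\]
and define $\rho'$ like $\rho$, with $\beta'$ in place of $\beta$. The next two lemmas are proved in the Appendix.

\begin{lem}[Background kernel]\label{kernel}
Let $c_*\in(0,1)$. For all small $\tau_0>0$ there are finitely many functions $a_\nu\in\hold(\overline\ball_1)$ and $b_\nu\in\hold^{1,1}(\overline\ball_1)$, smooth for $x_n\ne0$, with $a_1\equiv1$ and $|\nabla^ia_\nu|\le C(\tau_0)|x_n|^{2\eps-i}$ for $i=1,2$, such that
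\[
K(x,y)=\sum_\nu a_\nu(y)\big(\nabla b_\nu(x)-\nabla b_\nu(y)\big)
\]
has the following properties. For $x,y\in\ball_{1/4}$ with $y_n\ne0$, and for unit vectors $e$ with $e\cdot e_1\ge c_*$,
\begin{gather*}
K\cdot e\ge c\rho,\qquad|K|\le C\rho,\\
|y_n||\operatorname{curl}_yK|\le C\min\{\rho,(\tau_0|y_n|)^\beta\}+C\tau_0^{\beta-1}\rho\Big(\frac{|y_n|}{R+|y_n|}\Big)^\eps.
\end{gather*}
The same holds with $\beta',\rho'$ in place of $\beta,\rho$.
\end{lem}

To an antisymmetric matrix field $\omega$ we associate the triple with rows
\[
v^{\nu il}=a_\nu\omega_{il},\qquad\sigma^{\nu il}=\tfrac12(\partial_lb_\nu\,e_i-\partial_ib_\nu\,e_l),
\]
and $f=\sigma\cdot\nabla v$. Its stress is Lipschitz. With $X_i=\sum_l\partial_l\omega_{il}$, its kernel is
\begin{equation}\label{Domega}
D_\omega=\Delta\sigma\cdot\nabla v(y)=K(x,y)\cdot X(y)+\sum_{i,l}\omega_{il}(y)\,\partial_{y_l}K_i(x,y).
\end{equation}

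The second block moves positivity of the kernel from one point to another. Fix a smooth radial $\phi$ with $\one_{\ball_{3/2}}\le\phi\le\one_{\ball_2}$. Given $h,\theta>0$, put $r_l=20^lh$ and
\[
\Phi_P(x,y)=\sum_{l=0}^{l_0}\theta^l\Big[\phi\Big(\frac{x-P}{r_l}\Big)+\phi\Big(\frac{y-P}{r_l}\Big)\Big].
\]

\begin{lem}[Wires]\label{wire}
Let $\iota\in(0,1)$, and let $[P,Q]$ be a segment with direction $e$ and length between $L/2$ and $4nL$. Let $\T$ be the cylinder of radius $r_{l_0+1}$ about this segment, prolonged by $\iota L$ at both ends. Put $d^e=\min\{1,\operatorname{dist}(x-y,\R e)^2/h^2\}$. If $\tau=h/L$ and $\theta$ are small in terms of $n,l_0,\iota$, there is a smooth triple with $2n(l_0+1)$ rows, supported in $\T$, such that $|\nabla v|+|\sigma|+h|\nabla^2v|+h|\nabla\sigma|\le C$ and
\begin{equation}\label{wireest}
\begin{split}
D\ge{}&\Phi_Q(c_0d^e-C\theta d_h)-C_0\Phi_Pd_h+c\theta^2\tau|\Delta\sigma|^2\\
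&-C\tau\one_\T(y)d_L-C\theta^{l_0}(\one_\T(x)+\one_\T(y))d_h.
\end{split}
\end{equation}
Here $c_0,C_0$ depend only on $n,l_0$, while $c,C$ may also depend on $\iota$.
\end{lem}

\subsection{Networks and weights}
We describe the geometry in $\{x_n>0\}$ and reflect it to $\{x_n<0\}$. Let $m\ge8$ be an integer and $\iota=1/(8m^2)$. For $j\ge0$ put $L_j=m^{-j}$ and $Z_j=L_j(\mathbb Z^{n-1}\times\{1\})$.

A point $Q$ with $0<Q_n\le L_j/4$ has two \emph{parents} in $Z_j$. One is the point $P$ with $P_1-Q_1\in[L_j,2L_j)$ and $P_i-Q_i\in[0,L_j)$ for $1<i<n$, and the other is $P+L_je_1$. The \emph{edges} of level $j$ join the points of $Z_{j+1}$ to their parents in $Z_j$. Each $P\in Z_j$ is the upper end of $2m^{n-1}$ edges. The edges have finitely many directions. Since $n\ge3$, we can fix a unit vector $\mathbf v$ outside the span of any two of them.

For $k\ge1$, the \emph{$k$-th network} has thickness $h=\tau_0L_k$ and parameter $\theta=h^\eps$. For $P\in Z_j$ with $j\le k$, put $P^k=P+L_j(h/L_j)^\eps\mathbf v$. The network consists of
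\begin{itemize}
\item the \emph{main wires} $[P^k,Q^k]$, one for each edge $[P,Q]$ of level $j<k$, with $L=L_j$;
\item the \emph{terminal wires} $[P^k,Q]$, with $L=L_k$, where $Q\in\frac hn\mathbb Z^n$, $\frac12L_{k+2}\le Q_n\le2L_{k+1}$, and $P\in Z_k$ is a parent of $Q$.
\end{itemize}
Each wire $w$ thus has numbers $h$, $L$, $\tau=h/L\le\tau_0$ and a tube $\T_w$, on which $|x_n|\simeq L$. For small $\tau_0$, the directions $e$ of edges and wires, oriented towards the parent, satisfy $e\cdot e_1\ge c_*$. The two wires arriving at a point enclose an angle of at least $c_*$. Here $c_*>0$ depends only on $n$.

We next give each main wire a weight. Use coordinates $t$ along its axis and $z\perp e$, and let $I_w$ be the $t$-range of $\T_w$. Fix a smooth $\varphi_0$ on $[0,\infty)$ that vanishes to infinite order at $0$ and has $0<\varphi_0'\le\eps_1<1$ elsewhere. Put
\[
\delta_w=\Big(h^2+|z|^2+L^2\varphi_0\big(\operatorname{dist}(t,I_w)/L\big)^2\Big)^{1/2},\qquad W_w=\tau^{\eps^2}L^{\eps-1}\Big(\frac L{\delta_w}\Big)^a\zeta\Big(\frac{\delta_w}L\Big).
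\]
Here $\zeta$ is a fixed cut-off equal to $1$ near $0$, with support so small that $W_w$ is supported within distance $\iota L$ of the axis of $\T_w$. For an edge we use the same formulas with $h=0$ and $\tau=\tau_0$. Finally, let
\[
W_0=|y_n|^{\eps-1},\qquad W=W_0+\sum W_w,
\]
where the sum runs over main wires and edges. Let $S$ be the union of $\{x_n=0\}$ and the prolonged edges. This is a closed null set, and $W\to\infty$ at $S$. We define the amplitudes
\[
G_w=L^{\eps-1}\tau^{\eps^2-a}\ \text{ for main wires},\qquad G_w=L^{\eps-1}\ \text{ for terminal wires}.
\]
At any point, the supports of the $W_w$ involve only boundedly many edges, and the values of $\tau$ over one edge form a geometric sequence. So sums of $\tau^\vartheta$ over these $w$ are at most $C_\vartheta\tau_0^\vartheta$ for $\vartheta>0$. We use this without further comment.

\begin{lem}\label{weights}
For small $\tau_0$, the following hold.
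\begin{enumerate}
\item[(a)] The mean of $W$ over $\ball_{|y_n|/2}(y)$ is at most $CW_0(y)$. In particular, $W\in\lebe^1_{\rm loc}(\R^n)$.
\item[(b)] We have $W\ge cG_w$ on every tube $\T_w$. There is $k_1$ such that, for a main wire $w$ of the $k$-th network, the $cL\tau^\eps$-neighbourhood of $\T_w$ meets no main tube of a network $k'\ge k+k_1$. On this neighbourhood, $W\le CG_w$.
\item[(c)] On the support of $W_w$ we have $\delta_w\ge c(\tau_0)|y_n|(W_0/W)^{(1+\eps)/a}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $a<n-1$, we have $\int W_w\le C\tau^{\eps^2}L^{n+\eps-1}$. This gives (a). The lower bound in (b) holds because $\delta_w\simeq h$ on main tubes.

Each point on the axis of a main tube has the form $x_0+d\mathbf v$, where $x_0$ lies on the line of the underlying edge and $d\simeq L\tau^\eps$. Up to similarity, there are only finitely many configurations of this edge and a nearby edge of comparable level. Their lines are either at distance at least $cL$, or lie in a plane transversal to $\mathbf v$. So $x_0+d\mathbf v$ has distance at least $cL\tau^\eps$ from all these lines.

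The axes of nearby main wires $w'$ with $k'\ge k+k_1$ lie within $Cm^{-\eps k_1}L\tau^\eps$ of these lines. For large $k_1$, this proves the separation. It also gives $\delta_{w'}\ge cL\tau^\eps$ near $\T_w$, both for such $w'$ and for edges. These therefore contribute at most $CW_0\tau^{-a\eps}\le CG_w$ to $W$. The other wires contribute at most $\sum_{k'<k+k_1}G_{w'}\le CG_w$. This proves (b).

For (c), put $\widehat W=W/W_0\ge1$ and let constants depend on $\tau_0$. For an edge $w_0$ we have $(L/\delta_{w_0})^a\le C\widehat W$. For a wire $w$ over $w_0$ we have $|\delta_w-\delta_{w_0}|\le CL\tau^\eps$. So either $\delta_w\ge\delta_{w_0}/2$, and we are done, or $\delta_{w_0}\le CL\tau^\eps$. In the second case $\tau^{-\eps}\le C\widehat W$, and hence $(L/\delta_w)^a\le C\tau^{-\eps^2}\widehat W\le C\widehat W^{1+\eps}$.
\end{proof}

By (b), each point lies in at most $C$ main tubes. It lies in at most $C\tau_0^{-n}$ terminal tubes.

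\subsection{The map and its stress}
We work on $B=\ball_{m^{-2}}$, and $x,y\in B\setminus S$ throughout.

\emph{Step 1. The background.} Write $(e\wedge V)_{il}=e_iV_l-e_lV_i$. We use \eqref{Domega} with
\[
\omega=\operatorname{sgn}(y_n)|y_n|^\eps\,e_1\wedge e_n+\sum e\wedge(W_wz),
\]
summed over main wires and edges. The first term contributes $\eps W_0e_1$ to $X$. The others contribute $e\operatorname{div}(W_wz)-\partial_t(W_wz)$, and
\[
\operatorname{div}(W_wz)\ge\eps W_w-C\tau^{\eps^2}W_0,\qquad|\partial_t(W_wz)|\le a\eps_1W_w+C\tau^{\eps^2}W_0.
\]
Choose $\eps_1$ small. For small $\tau_0$, Lemma~\ref{kernel} then gives $K\cdot X\ge c\rho W$ and $X_1\simeq W$.

Since $|z|\le\delta_w$, we have $|\omega|\le|y_n|(\vartheta W+C_\vartheta W_0)$ for every $\vartheta>0$. Using the bound on $\operatorname{curl}_yK$ and fixing $\vartheta$ small, we obtain for small $\tau_0$
\begin{equation}\label{back}
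D_\omega\ge c_1\rho W(y)-C_1L_k^{\eps-1}h^\beta d_h\qquad\text{if }L_{k+2}\le|y_n|\le L_{k+1},\quad h=\tau_0L_k.
\end{equation}

\emph{Step 2. The wires.} Assign to the wires the strengths
\[
\kappa_w=A_2L^{\beta+\eps-1}\tau^{\beta-n}\ \text{ (main)},\qquad\kappa_w=A_1L^{\beta+\eps-1}\tau^\beta\ \text{ (terminal)}.
\]
In both cases,
\begin{equation}\label{ratio}
\kappa_w/G_w\le CL^\beta\tau^{\beta-1-2\eps}.
\end{equation}
Multiply the three entries of the triple from Lemma~\ref{wire} by $L^\eps G_w$, $\kappa_w/(L^\eps G_w)$ and $\kappa_w$, respectively. Call the result $(v_w,\sigma_w,f_w)$. Its kernel $D_w$ is at least $\kappa_w$ times the right-hand side of \eqref{wireest}. We sum these bounds over all wires.

Consider first the terms containing $\Phi$. Two wires of strength $\kappa$ arriving at a point $Q$ contribute at least $c_2\kappa\Phi_Qd_h$, where $c_2=c_2(n,l_0)$, because their directions are separated. There are four kinds of points.
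\begin{itemize}
\item At the end points of terminal wires nothing leaves. In the layer in \eqref{back}, some such $Q$ has $\Phi_Q\ge1$. For large $A_1$, this cancels the negative term in \eqref{back}.
\item From $P^k$ with $P\in Z_k$, at most $C\tau_0^{-n}$ terminal wires leave. The arriving wires have strength at least $A_2/A_1$ times $\tau_0^{-n}$ times the terminal strength. So they dominate for large $A_2$.
\item From $P^k$ with $P\in Z_j$ and $0<j<k$, there leave $2m^{n-1}$ wires, each weaker than the arriving ones by the factor $m^{-(n-1+\eps)}$. The arriving wires dominate once $2C_0m^{-\eps}\le c_2$. This fixes $m$.
\item For $P\in Z_0$, the function $\Phi_{P^k}$ vanishes on $B\times B$.
\end{itemize}

Next consider the errors $C\kappa_w\tau\one_{\T_w}(y)d_L$. On $\T_w$ we have $L^\beta d_L\le C\rho$. By \eqref{ratio}, the main wires contribute at most $C\tau_0^{\beta-2\eps}\rho W(y)$. Of the terminal wires leaving $P^k$, at most $C\tau_0^{-n}(h/d)^{n-1}$ have $y$ in their tube, where $d=h+|y-P^k|$; indeed, their end points lie in a cone of aperture $Ch/d$. They contribute at most
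\[
C\rho W_0\tau_0^\beta(L/d)^{n-1}\le C\rho W_0\tau_0^{\beta-\eps}(L/d)^a\le C\tau_0^{\beta-2\eps}\rho W(y),
\]
where the last step uses the weight of a main wire arriving at $P^k$.

Finally, $\kappa_w\theta^{l_0}d_h\le Ch^{n+1}R^2$. So the last errors in \eqref{wireest} sum to at most $C\tau_0\rho W(y)$. We now fix $\tau_0$ so small that all these errors together are at most $\frac12c_1\rho W(y)$. From here on, constants may depend on $\tau_0$.

The third term in \eqref{wireest} gives $ch^{2\eps}\tau L^{2\eps}G_w^2\kappa_w^{-1}|\Delta\sigma_w|^2$. For main wires, \eqref{ratio} and \eqref{param} yield
\begin{equation}\label{crux}
\frac{\kappa_w}{\tau G_w^q}\le CL^\beta\tau^{\beta-2+(n-1)(q-1)-4\eps}\le Ch^{\beta-s-4\eps}\le Ch^{5\eps}.
\end{equation}
This is the step that needs $\beta>s$. Put $\overline G_w=G_w+L^{\eps/2-1}\le2L^{-\eps}G_w$. We have shown
\begin{equation}\label{sumkernel}
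D_\omega+\sum_wD_w\ge\tfrac12c_1\rho W(y)+c\sum_{w\text{ main}}\overline G_w^{\,2-q}|\Delta\sigma_w|^2.
\end{equation}

\emph{Step 3. The jump.} Apply Lemma~\ref{kernel} with $\beta'$, and take the triple associated with
\[
\omega'=\delta\operatorname{sgn}(y_n)(1+|y_n|^{\eps/2})\,e_1\wedge e_n.
\]
Its field is $X'=\frac12\delta\eps W_1e_1$, where $W_1=|y_n|^{\eps/2-1}$. The curl of the corresponding $K$ is at most $C\rho W_0$. Hence $D_{\omega'}\ge\delta(c\rho'W_1-C\rho W_0)$. Fix $\delta>0$ with $C\delta\le c_1/8$.

Put $t=X_1+X_1'\simeq W+W_1$. By Lemma~\ref{weights}(b), there is $C_2$ such that, on each main tube,
\[
t\in J_{i_w}=[2^{i_w}/C_2,\,2^{i_w}C_2],\qquad i_w=\lfloor\log_2\overline G_w\rfloor.
\]

\emph{Step 4. Finitely many rows.} Given $K_1\ge2$, colour the edges and the terminal wires so that
\begin{equation}\label{far}
|x-y|\ge K_1\min\{|x_n|,|y_n|\}
\end{equation}
whenever $x,y$ lie in tubes belonging to distinct objects of the same colour. Each object conflicts with boundedly many others, so finitely many colours suffice. We use different colours for edges and for terminal wires. The colour of a main wire consists of the colour of its edge, its network index modulo $k_1$, and $i_w$ modulo $k_2$, where $2^{k_2}\ge2C_2^2$.

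Wires of one colour have disjoint tubes, and we add their triples in the same rows. This changes $\sum D_w$ only by the terms $-\sigma_w(x)\cdot\nabla v_{w'}(y)$, where $w\ne w'$ have the same colour. For each $w$, at most one $w'$ occurs. By \eqref{ratio},
\[
|\sigma_w(x)||\nabla v_{w'}(y)|\le C\tau_w^{\beta-1-2\eps}L_w^{\beta-\eps}L_{w'}^\eps W(y),
\]
with $C$ independent of $\tau_0$.

If $w,w'$ lie over the same edge, then $R\ge cL_w\tau_w^\eps$ by Lemma~\ref{weights}(b). The term is then at most $C\tau_w^\eps\rho W(y)$, still with $C$ independent of $\tau_0$. We may assume that $\tau_0$ was fixed so that these terms sum to at most $\frac18c_1\rho W(y)$.

Otherwise \eqref{far} holds, and the term is at most $CK_1^{-\eps}\rho W(y)$. For large $K_1$, these terms also sum to at most $\frac18c_1\rho W(y)$.

\emph{Step 5. Summary.} Stack the triples of $\omega$ and $\omega'$, the triples of all colours, and $(\frac12|x|^2,0,0)$. Call the result $(u,\sigma,f)$ and put $p=\nabla u$. Since $\rho'\le\rho$, its kernel satisfies
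\begin{equation}\label{total}
D\ge c\rho't(y)+c\sum_{w\text{ main}}\overline G_w^{\,2-q}|\Delta\sigma_w|^2.
\end{equation}
Because $a_1\equiv1$, we have $t=\ell(p)$ for a linear form $\ell$ that involves only the rows of $\omega$ and $\omega'$. By Lemma~\ref{weights}, the triple is smooth outside $S$, and
\begin{equation}\label{derivs}
\jp p\simeq t,\qquad|\nabla p|\le Ct/r,\qquad|\nabla W|\le CW/r,\qquad r=c|y_n|(W_0/W)^{(1+\eps)/a}.
\end{equation}
We take $c$ so small that $t$ and $r$ vary only by bounded factors on $\ball_{r(y)}(y)$.

The series defining $\sigma$ converge uniformly by \eqref{ratio}. So $\sigma$ is bounded, continuous and divergence-free on $B$. By Lemma~\ref{weights}(a), all rows of $u$ except those of $\omega'$ belong to $\sobo^{1,1}(B)$. The latter are $\sobo^{1,1}$ on both half-balls, and their jump $2\delta a_\nu\,e_1\wedge e_n$ vanishes nowhere since $a_1\equiv1$.

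By Lemma~\ref{weights}(a), each $y\in B$ with $y_n=0$ is a limit of points $y_i\notin S$ with $W(y_i)\le CW_0(y_i)$. Since $W_0/W_1\to0$ along this sequence,
\begin{equation}\label{direction}
p(y_i)/W_1(y_i)\to\tfrac\eps4[u](y)\otimes e_n.
\end{equation}

\subsection{The integrand}
Split the rows into classes $\cc$. Each colour of main wires forms a class $\cc\ge1$, and all other rows form the class $0$. The part $\sigma_0$ of the stress is Lipschitz, because $|\nabla\sigma_w|\le CL^{\beta-\eps-1}\le C$ for terminal wires.

Put $\mm_0(t)=t$. For $\cc\ge1$, the intervals $J_{i_w}$ of that colour are equal or separated by a factor $2$. So there is a smooth, increasing, concave function $\mm_\cc$ on $(0,\infty)$ that is affine on each of them and satisfies
\[
\mm_\cc\simeq t^{2-q},\qquad\mm_\cc'\simeq t^{1-q},\qquad|\mm_\cc''|\le Ct^{-q}.
\]

\emph{Step 1. Two consequences of \eqref{total}.} We claim that
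\begin{gather}
t(y)R^2+\sum_{w\text{ main}}\overline G_w^{\,1-q}(\overline G_w+t(y))|\Delta\sigma_w|^2\le CD,\label{upper}\\
t(y)\min\{t(x),t(y)\}^{1-\mu}\min\{1,|\Delta p|^2/t(y)^2\}\le CD.\label{lower}
\end{gather}
For \eqref{upper}, first note that $R^2\le\rho'$. If $y$ is within $cL\tau^\eps$ of $\T_w$, then $t(y)\le C\overline G_w$. Otherwise only $x\in\T_w$ matters, and then $|\Delta\sigma_w|^2\le CL^{\beta'}\tau^{2\eps}\le C\rho'$ by \eqref{ratio}. The main tubes have bounded overlap and $\overline G_w\ge1$, so \eqref{upper} follows.

For \eqref{lower}, \eqref{param} gives $t^{1-\mu}\le C|y_n|^{\beta'-2}r^2$. Also $\rho'\simeq R^2(R+|y_n|)^{\beta'-2}\simeq R^2(R+|x_n|)^{\beta'-2}$. If $R\ge\max\{r(x),r(y)\}$, then both $t(x)^{1-\mu}$ and $t(y)^{1-\mu}$ are at most $C\rho'$. Otherwise $t(x)\simeq t(y)$ and $|\Delta p|\le Ct(y)R/r(y)$ by \eqref{derivs}. In both cases \eqref{lower} follows from \eqref{total}.

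\emph{Step 2. Modified data.} We shall obtain $F$ as an infimal convolution, and first undo this operation on the data. Identify $\ell$ with a matrix. For small $\eps_2>0$, the contraction principle gives a function $g=O(\eps_2)$ such that $\widetilde\sigma=\sigma+g\ell$ satisfies
\[
g=\frac{\eps_2}2\sum_\cc\mm_\cc'(t)|\widetilde\sigma_\cc|^2.
\]
Since $\mm_\cc'(t)$ is constant on each tube of colour $\cc$, we have $|\Delta g|\le CR+C\sum_w\overline G_w^{\,1-q}|\Delta\sigma_w|$. Define
\[
\widetilde p_\cc=p_\cc-\eps_2\mm_\cc(t)\widetilde\sigma_\cc,\qquad\widetilde f=f-\frac{\eps_2}2\sum_\cc\mm_\cc(t)|\widetilde\sigma_\cc|^2,\qquad\widetilde D=\Delta\widetilde f-\widetilde\sigma(x)\cdot\Delta\widetilde p.
\]
Expanding the squares gives
\[
\widetilde D=D-\frac{\eps_2}2\sum_\cc\Big[\mm_\cc(t(y))|\Delta\widetilde\sigma_\cc|^2+|\widetilde\sigma_\cc(x)|^2\big(\mm_\cc(t(x))+\mm_\cc'(t(x))\Delta t-\mm_\cc(t(y))\big)\Big].
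\]
The first term in the bracket is at most $CD$, by \eqref{upper} and $t^{2-q}\le\overline G_w^{\,1-q}(\overline G_w+t)$. The second vanishes for $\cc=0$. For $\cc\ge1$ it vanishes unless $x\in\T_w$ and $y\notin\T_w$ for a wire $w$ of that colour. In that case it is at most $C|\Delta\sigma_w|^2\overline G_w^{\,1-q}(\overline G_w+t(y))$. Hence $\widetilde D\ge D/2$ for small $\eps_2$.

Since $|\widetilde p-p|\le C\eps_2t$, we can fix $\mathsf k$ so that, for all small $\eps_2$, both $p$ and $\widetilde p$ take values in the interior of $\mathcal C$ and $\ell(\widetilde p)\simeq t$. By Taylor's formula, \eqref{F0} and $\mu>2$, the quantity $\Delta(F_0(\widetilde p))-\nabla F_0(\widetilde p(x))\cdot\Delta\widetilde p$ is at most $C$ times the left-hand side of \eqref{lower} with $\widetilde p$ in place of $p$. We also have
\[
|\Delta\widetilde p|\le C|\Delta p|+\sum_\cc\mm_\cc(t(y))|\Delta\widetilde\sigma_\cc|,\qquad\mm_\cc(t)\le Ct.
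\]
So this quantity is at most $CD\le2C\widetilde D$. For small $\eps_3>0$, define
\[
\widetilde F(z)=\eps_3F_0(z)+\sup_{x\in B\setminus S}\Big[\widetilde f-\eps_3F_0(\widetilde p)+(\widetilde\sigma-\eps_3\nabla F_0(\widetilde p))\cdot(z-\widetilde p)\Big](x).
\]
At $z=\widetilde p(y)$, the supremum is attained for $x=y$. Thus $\widetilde F(\widetilde p)=\widetilde f$ and $\widetilde\sigma\in\partial\widetilde F(\widetilde p)$. Moreover, $\widetilde F-\eps_3F_0$ is convex, and $\widetilde F$ is Lipschitz uniformly in $\eps_2,\eps_3$.

\emph{Step 3. Infimal convolution.} For large $A_3$, put
\[
F(z)=\min_{z'}\big[\widetilde F(z')+H(z,z')\big],\qquad H(z,z')=\sum_\cc\frac{|z_\cc-z_\cc'|^2}{2\eps_2\mm_\cc(T(z))}+A_3T(z).
\]
The minimizer $z'$ is unique and depends continuously on $z$. It satisfies $|z_\cc-z_\cc'|\le C\eps_2\mm_\cc(T(z))$. Hence $F$ has linear growth, and $F\ge1+|z|$ for large $A_3$.

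Near such pairs $(z,z')$, direct differentiation gives $\nabla_z^2H\le C\jp z^{q-2}$. Since the $\mm_\cc$ are concave, $T$ is convex and $A_3$ is large, it also gives
\[
\nabla^2H[(\xi,\xi'),(\xi,\xi')]\ge\sum_\cc\frac1{\eps_2\mm_\cc}\Big|\xi_\cc-\xi_\cc'-(z_\cc-z_\cc')\frac{\mm_\cc'}{\mm_\cc}\nabla T\cdot\xi\Big|^2.
\]
The last vector inside the norm is $O(\eps_2|\xi|)$. By \eqref{F0}, the Hessian of $\eps_3F_0(z')+H(z,z')$ is therefore at least $c\jp z^{-\mu}|\xi|^2$, provided $\eps_2$ is small. Consequently, for small $\xi$, locally uniformly in $z$,
\[
c\jp z^{-\mu}|\xi|^2\le F(z+\xi)+F(z-\xi)-2F(z)\le C\jp z^{q-2}|\xi|^2.
\]
For the upper bound, use the minimizer for $z$ as a competitor at $z\pm\xi$. For the lower bound, use the midpoint of the minimizers for $z\pm\xi$ as a competitor at $z$. So $F\in\hold^{1,1}_{\rm loc}$, and \eqref{ell} holds almost everywhere.

At $z=p(x)$ we have $T=t(x)$ and $\nabla T=\ell$, and the minimizer is $\widetilde p(x)$. Therefore
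\begin{equation}\label{jets}
F(p)=f+A_3t,\qquad\nabla F(p)=\widetilde\sigma-g\ell+A_3\ell=\sigma+A_3\ell.
\end{equation}

\emph{Step 4. Conclusion.} We use one more lemma from the Appendix.

\begin{lem}[Smoothing]\label{smooth}
Let $F\in\hold^{1,1}_{\rm loc}(\R^{N\times n})$ satisfy \eqref{ell} almost everywhere. Let $\mathcal M\subset\R^{N\times n}$ be closed and contained in a smooth embedded submanifold along which $F$ and $\nabla F$ are smooth. Then there is $\widehat F\in\hold^\infty$ with $|\widehat F-F|\le1$ and $\nabla\widehat F=\nabla F$ on $\mathcal M$ that satisfies \eqref{ell} with the constants $\lambda/2$ and $2\Lambda$.
\end{lem}

One row of $p(x)$ equals $x$, so $p(B\setminus S)$ is a smooth graph. Let $B'\Subset B$ be a concentric ball. The set $\mathcal M=p(\overline{B'}\setminus S)$ is closed because $|p|\to\infty$ at $S$. By \eqref{jets}, Lemma~\ref{smooth} applies. It gives a smooth $\widehat F$ of linear growth with \eqref{growth} and \eqref{ell} such that $\nabla\widehat F(\nabla u)=\sigma+A_3\ell$ on $B'\setminus S$. By \eqref{direction}, Lemma~\ref{calib} completes the proof of Theorem~\ref{thm2}.\qed

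\section{Appendix}

\subsection{Proof of Lemma~\ref{kernel}}
Let $\xi$ range over the basis $e_1$ and $e_1+\frac12c_*e_i$, $2\le i\le n$. Then $\xi\cdot e\ge c_*/2$ for the vectors $e$ in question. Fix a smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{(-2,2)}$. For $j\ge0$, write $\lambda=2^j$, $\chi_y=\chi(\tau_0\lambda y_n)$ and $\chi_x=\chi(\tau_0\lambda x_n/4)$, and define
\begin{align*}
\mathsf a_j(y)&=\lambda^{-2\eps}\chi_y\,\big(\sin(\lambda\xi\cdot y),-\cos(\lambda\xi\cdot y)\big)_\xi,\\
\mathsf b_j(x)&=\lambda^{2\eps-1-\beta}\chi_x\,\big(\cos(\lambda\xi\cdot x),\sin(\lambda\xi\cdot x)\big)_\xi.
\end{align*}
Choose $J$ with $2^{-\eps J}\le\tau_0^2$, and place these vectors in the factor $j\bmod J$ of $(\R^{2n})^J$. Set
\begin{gather*}
\mathsf B(x,y)=\sum_i\mathsf a_i(y)\cdot\sum_j\mathsf b_j(x)-\sum_{i<j}\mathsf a_i(x)\cdot\mathsf b_j(x),\\
\mathcal RG(x,y)=\nabla_xG(x,y)-\nabla_xG(y,y)-\nabla_x^2G(y,y)(x-y),\qquad K=\mathcal R\mathsf B.
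\end{gather*}
Then $K$ has the required form. The $a_\nu$ are the constant $1$ and the entries of $\sum\mathsf a_i$ and of $\nabla_x^2\mathsf B(y,y)$. The corresponding $b_\nu$ are $-\sum_{i<j}\mathsf a_i\cdot\mathsf b_j$, the entries of $\sum\mathsf b_j$, and the functions $-\frac12x_ix_l$. Their regularity follows by termwise differentiation, since $\beta\ge1+4\eps$ and only $\lambda\le8/(\tau_0|x_n|)$ contribute at $x$.

Put $\eta=\tau_0|y_n|$. We split $\mathsf B=\sum_j(\mathsf B_j+\mathsf E_j)$, where $\mathsf B_j=\mathsf a_j(y)\cdot\mathsf b_j(x)$ and
\[
\mathsf E_j=\Big[\sum_{i\ge j+J}\mathsf a_i(y)+\sum_{i\le j-J}(\mathsf a_i(y)-\mathsf a_i(x))\Big]\cdot\mathsf b_j(x).
\]
We use the elementary bound
\begin{equation}\label{dyadic}
\sum_{\lambda\le32/\eta}\lambda^{-\vartheta}\min\{\lambda^2R^2,\lambda R\}\le C_\vartheta R^2(R+\eta)^{\vartheta-2}\qquad(1<\vartheta<2).
\end{equation}

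\emph{The terms $\mathsf B_j$.} Since $\chi_x=1$ for $x$ near the support of $\chi_y$,
\[
\mathcal R\mathsf B_j=\lambda^{-\beta}\chi_y\sum_\xi\xi\big(1-\chi_x\cos(\lambda\xi\cdot(x-y))\big)+\lambda^{-1-\beta}\chi_y\nabla\chi_x\sum_\xi\sin(\lambda\xi\cdot(y-x)).
\]
The first summands have nonnegative product with $e$, and their norms sum to at most $C\rho$ by \eqref{dyadic}. The one with $\frac12<\lambda(R+\eta)\le1$ has product at least $c\rho$ with $e$. Only the derivative of $\chi_y$ contributes to their curl. This forces $\lambda\simeq1/\eta$ and gives $C|y_n|^{-1}\min\{\rho,\eta^\beta\}$.

The second summand occurs for at most two $j$, and then $R\ge2/(\tau_0\lambda)\ge|y_n|$. It is at most $C\tau_0\rho$, and its $y$-derivative is at most $C\tau_0^\beta R^{\beta-1}$.

\emph{The terms $\mathsf E_j$ with $\lambda\le32/\eta$.} Let $\mathcal D=\nabla_x+\nabla_y$. Only $2^i\le2/\eta$ contribute to $\mathsf a_i(y)$. Summing geometric series, we find for $0\le k\le3$
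\[
|\nabla_x^k\mathsf E_j|+\eta^{1-\eps}\lambda^{-\eps}|\nabla_x^k\mathcal D\mathsf E_j|\le C2^{-\eps J}\lambda^{k-1-\beta}(1+\lambda R).
\]
By Taylor's formula,
\[
|\mathcal R\mathsf E_j|+\eta^{1-\eps}\lambda^{-\eps}|\mathcal R\mathcal D\mathsf E_j|\le C\tau_0^2\lambda^{-\beta}\min\{\lambda^2R^2,\lambda R\}.
\]
The operators $\mathcal R$ and $\mathcal D$ commute, and $\mathcal R\mathsf E_j$ is a gradient in $x$. Hence $|\operatorname{curl}_y\mathcal R\mathsf E_j|\le C|\mathcal R\mathcal D\mathsf E_j|$. By \eqref{dyadic}, these terms contribute at most $C\tau_0^2\rho$ to $|K|$ and at most $C\tau_0|y_n|^{-1}\rho\,(\eta/(R+\eta))^\eps$ to the curl.

\emph{The terms $\mathsf E_j$ with $\lambda>32/\eta$.} Here $\mathsf b_j(x)=0$ unless $|x_n|<|y_n|/4$. So $\mathcal R\mathsf E_j=\nabla_x\mathsf E_j$, and we may assume $R\ge|y_n|/2$. We have $|\nabla_x\mathsf E_j|\le C\lambda^{1-\beta}R$ and $|\nabla_y\nabla_x\mathsf E_j|\le C\eta^{2\eps-1}\lambda^{2\eps-\beta}$. The sums are at most $C\tau_0^{\beta-1}\rho$ and $C\tau_0^{\beta-1}R^{\beta-1}$, respectively.

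Finally, $|y_n|R^{\beta-1}\le C\rho\,(|y_n|/(R+|y_n|))^\eps$ for $R\ge|y_n|/2$. Adding the contributions proves the lemma for small $\tau_0$. The proof for $\beta'$ is the same.\qed

\subsection{Proof of Lemma~\ref{wire}}
Write $x=P+te+z$ with $z\in e^\perp\cong\R^{n-1}$, and let $\partial_1$ be the derivative along a fixed unit vector $e'\in e^\perp$. Let $I_l$ be the $t$-range of the segment prolonged by $\frac{l+1}{l_0+2}\iota L$ at both ends. Put $\T_l=\{t\in I_l,\ |z|\le r_l\}$, so that $\T=\T_{l_0+1}$.

Let $\psi_0$ be the product of $(1,z)/\jp z\in\R^n$ with a cut-off between $\{|z|\le3\}$ and $\{|z|<4\}$. Put
\[
\psi(z)=\psi_0(z)-\tfrac12\psi_0(z-9e')-\tfrac12\psi_0(z+9e').
\]
Then $|\psi|\le1$, and $\psi=\partial_1V$ for a smooth $V$ supported in $\{|z|\le13\}$.

\emph{One layer.} Fix $l\le l_0$ and write $r=r_l$. Choose $\chi,k\in\hold_c^\infty(I_{l+1};[0,1])$, varying on the scale $L$, such that $\chi=1$ on $I_l$ and $k=1$ within distance $cL$ of the convex hull of the support of $\chi$. Let $\bar\phi(z)=\int\phi(te+z)\dif t$ and $\vartheta=1+L^{-1}\int\chi\dif t\le C(n)$. Define
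\begin{gather*}
\alpha=\phi\Big(\frac{x-Q}r\Big)+\frac rL\chi(t)\bar\phi\Big(\frac zr\Big)-\vartheta\phi\Big(\frac{x-P}r\Big),\qquad\Psi=k(t)\psi\Big(\frac zr\Big),\\
v_2=\psi\Big(\frac zr\Big)\int_{-\infty}^t\alpha,\qquad v_1=k(t)\Big[rV\Big(\frac zr\Big)-\theta^2\tau\int_{-\infty}^t\partial_1v_2\Big].
\end{gather*}
Since $\int\alpha\dif t=0$, the map $v^l=(v_1,v_2)$ is supported in $\T_{l+1}$. It satisfies $|\nabla v^l|+h|\nabla^2v^l|\le C$.

Consider the quadratic null Lagrangian $\mathcal N(\nabla v^l)=\partial_tv_2\cdot\partial_1v_1-\partial_1v_2\cdot\partial_tv_1$. With $\sigma^l=\nabla\mathcal N(\nabla v^l)$ and $f^l=\mathcal N(\nabla v^l)$, we obtain a triple with kernel $D_l=\mathcal N(\Delta\nabla v^l)$.

Call $g$ \emph{slow} if it is supported in $\T_{l+1}$ and $|g|+h|\nabla_zg|+L|\partial_tg|\le C$. Call it \emph{fast} if it is supported in $\overline\ball_{2r}(P)\cup\overline\ball_{2r}(Q)$ and $|g|+h|\nabla g|\le C$. Then $|\Delta g|^2\le C\mathsf S_l$ or $|\Delta g|^2\le C\mathsf F_l$, respectively. Here $\mathsf S_l=\min\{1,d^e+d_L\}$ if $x$ or $y$ lies in $\T_{l+1}$, and $\mathsf F_l=d_h$ if $x$ or $y$ lies in one of the two balls; otherwise they are $0$. We have
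\[
\partial_tv_2=\alpha\Psi,\qquad\partial_1v_1=\Psi-\theta^2g_1,\qquad\partial_tv_1=\tau g_2-\theta^2\tau\partial_1v_2.
\]
The functions $\Psi,g_1,g_2$ are slow, and $\alpha\Psi$ is a fast function plus $\tau$ times a slow one. The function $g_2$ contains the factor $k'$, so its support has distance at least $cL$ from that of $v_2$.

Put $\Pi_l=1-\Psi(x)\cdot\Psi(y)\ge0$. Since $|\Psi|=1$ on the support of $\alpha$,
\[
D_l=(\alpha(x)+\alpha(y))\Pi_l+\theta^2\tau|\Delta\partial_1v_2|^2-\theta^2\Delta(\alpha\Psi)\cdot\Delta g_1-\tau\Delta\partial_1v_2\cdot\Delta g_2.
\]
The last term vanishes unless $x,y\in\T$ and $R\ge cL$. Also $|\Delta\sigma^l|^2\le C(|\Delta\partial_1v_2|^2+\mathsf F_l+\mathsf S_l)$. Hence
\begin{equation}\label{layer}
D_l\ge(\alpha(x)+\alpha(y))\Pi_l+c\theta^2\tau|\Delta\sigma^l|^2-C\theta^2(\mathsf F_l+\tau\mathsf S_l)-C\tau\one_\T(y)d_L.
\end{equation}
By the choice of $\psi$, we have $\Pi_l\ge c_0d^e$ if one of the two points satisfies $|z|\le2r$ and $k=1$. We have $\Pi_l\le C(n)d_h$ if one of them lies in $\ball_{2r}(P)$, because $|\Psi|=1$ on $\ball_{3r}(P)$.

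\emph{Stacking the layers.} Stack the triples $(v^l,\theta^l\sigma^l,\theta^lf^l)$ for $0\le l\le l_0$. The bumps of $\alpha$ at $Q$ and $P$ contribute at least $c_0\Phi_Qd^e-C(n)\Phi_Pd_h$. For $l<l_0$, we have $\theta^{l+2}\mathsf F_l\le\theta(\Phi_P+\Phi_Q)d_h$.

If $l<l_0$ and $x$ or $y$ lies in $\T_{l+1}$, the middle term of $\alpha$ in layer $l+1$ contributes at least $c\theta^{l+1}\tau\Pi_{l+1}$. In this case $\mathsf S_l\le C\Pi_{l+1}+\one_\T(y)d_L$, since $\Pi_{l+1}=1$ for $y\notin\T$. For small $\theta$, the error $C\theta^{l+2}\tau\mathsf S_l$ is therefore absorbed, up to $C\tau\one_\T(y)d_L$.

The errors $\mathsf F_{l_0}$ and $\mathsf S_{l_0}$ give the last term of \eqref{wireest}. Summing \eqref{layer} completes the proof.\qed

\subsection{Proof of Lemma~\ref{smooth}}
We set $\widehat F=\sum\zeta_iF_i$ for a locally finite partition of unity $(\zeta_i)$. The difference $\nabla^2\widehat F-\sum\zeta_i\nabla^2F_i$ involves only $F_i-F$ and $\nabla(F_i-F)$. So it suffices to find, near each point, smooth functions that are arbitrarily $\hold^1$-close to $F$, satisfy \eqref{ell} up to an arbitrarily small error, and agree with $F$ to first order on $\mathcal M$.

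Away from $\mathcal M$, we mollify. Near a point of $\mathcal M$, choose coordinates $(\xi',\xi'')$ in which the submanifold is $\{\xi''=0\}$. In these coordinates the Euclidean Hessian is a linear second order operator with smooth coefficients. On $\hold^{1,1}$-functions it commutes with mollification up to a uniformly small error.

Mollify first in $\xi'$, and then in $\xi''$ on a much smaller scale. Since $F$ and $\nabla F$ are smooth along $\{\xi''=0\}$, the values and normal derivatives there change by amounts that are arbitrarily small in $\hold^2$ with respect to $\xi'$. We restore them by adding a smooth function that is affine in $\xi''$. This function is small in $\hold^2$, and the lemma follows.\qed

\end{document}
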